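\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}
\usepackage[british]{babel}

\newtheorem{theorem}{Theorem}
\newtheorem{defn}{Definition}[section]
\newtheorem{proposition}[defn]{Proposition}
\newtheorem{lemma}[defn]{Lemma}
\newtheorem{fact}[defn]{Fact}
\newtheorem{cor}[defn]{Corollary}

\title{Translation-like Actions and Models of Local Rules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Jeandel proved that weakly aperiodic SFTs, and undecidability of the
domino problem, pass from a finitely presented group $H$ to every
finitely generated group $G$ on which $H$ acts translation-like. We
give a simpler proof. We read local rules on arbitrary sets with a
group action, and observe that a model of the rule built for $G$ is a
model of the given rule for $H$, on the same set. This handles
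emptiness and periodic points together.

With little extra work, the argument also yields:
\begin{itemize}
\item Jeandel's refinement on the divisibility of periods;
\item Cohen's theorem that both properties are quasi-isometry
  invariants of finitely presented groups.
\end{itemize}
\end{abstract}

Finitely many local constraints can force every colouring of
$\mathbb{Z}^2$ to have an infinite orbit, and no algorithm decides
whether such constraints can be met \cite{Berger}. A basic tool for
carrying these two results to other groups is a theorem of Jeandel
\cite[Theorem~3]{Jeandel}: if a finitely presented group $H$ acts
translation-like on $G$, then a subshift of finite type $X_H$ on $H$
can be turned effectively into a subshift of finite type $X_G$ on $G$,
preserving emptiness, nonemptiness and weak aperiodicity.

Building on Ballier and Stein \cite{BallierStein}, Jeandel writes at
each point of $G$ a colour, and an arrow for each generator of $H$. His
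proof introduces a map that follows paths of arrows, an auxiliary
subshift in which these paths respect the relations of $H$, and a
decoding map from this subshift to colourings of $H$. Decoding is not
equivariant, since different groups act on the two sides, so two lemmas
compare the translates by $G$ with the translates by $H$. The
statements on emptiness and periodicity are then deduced from them.

The closest later treatment is that of Barbieri \cite{Barbieri}, who
describes the arrows by a continuous cocycle, and notes that such a
cocycle makes $H$ act on the underlying $G$-space. The construction has
also been used for Medvedev degrees \cite{BarCar}; see
\cite{BarBit} for a recent account of its uses. Bartholdi and Salo
\cite{BarSalo} place the part about the domino problem in a wider
theory of graph simulations.

We keep Jeandel's encoding, and for the presentation of $H$ that we
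choose, our subshift is his. The simplification lies in the proof that
it works. We use the cocycle identity as a rule between neighbouring
points, and we read this rule on an arbitrary $G$-set. It makes that
set an $H$-set, on which the colours obey the original constraints.
As the set has not changed, it stays nonempty, and it stays finite if
it was finite. The calculus of paths, the auxiliary subshift, the two
comparison lemmas and the separate argument for periodic points are no
longer needed. Nor do we construct a cocycle on all of $H$, or use any
topology. What remains of decoding is a folklore observation about a
single group, Proposition~\ref{prop:models}.

The proof consists of that proposition and
Section~\ref{sec:construction}, and relies on no outside result.

\section{Definitions}

Groups are finitely generated, and come with a finite generating set
closed under inverses. The identity is written $1$. All actions are on
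the right, and a \emph{$G$-set} is a set with an action of $G$.

\subsection{Symbolic dynamics on groups}

For a finite alphabet $A$, the group $G$ acts on $A^G$ by
$(xg)_h = x_{gh}$. This has the same orbits as the usual left shift.

\begin{defn}
A \emph{rule} over $G$ is a finite Boolean combination $\rho(v)$ of
statements ``$vw$ has label $a$'', where $w$ is a word in the
generators and $a \in A$.

A \emph{model} of $\rho$ is a nonempty $G$-set $V$, labelled by $A$,
such that $\rho(v)$ holds for all $v \in V$.

We write $X_\rho \subseteq A^G$ for the set of labellings that make
$G$, under right multiplication, a model of $\rho$.
\end{defn}

The sets $X_\rho$ are exactly the \emph{subshifts of finite type}
(SFTs): a finite list of forbidden patterns is the same thing as a
disjunctive normal form of $\neg\rho$, and each description is
computable from the other. As usual \cite{ABJ}, positions in a pattern
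are given by words, and a pattern that assigns two letters to the same
group element forbids nothing.

An SFT is \emph{weakly aperiodic} if it is nonempty and has no finite
orbit. The \emph{domino problem} of $G$ asks, given $\rho$, whether
$X_\rho$ is empty.

The logical view of tilings is an old one. See \cite{JeaThe} for SFTs
as universal formulas, and \cite{BGG} for the link between periodic
tilings and finite models. We need it in the following form.

\begin{proposition}
\label{prop:models}
$X_\rho$ is nonempty iff $\rho$ has a model, and $X_\rho$ contains a
finite orbit iff $\rho$ has a finite model.
\end{proposition}
\begin{proof}
Give each $x \in A^G$ the label $x_1$. Then $(xg)w$ has label $x_{gw}$,
so $x \in X_\rho$ iff the orbit $xG$ is a model. This proves both
direct implications.

Conversely, let $V$ be a model with labelling $c$, and define
$\hat v \in A^G$ by $\hat v_g = c(vg)$. The map $v \mapsto \hat v$
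commutes with the action and preserves labels. Hence for any $v \in V$
the orbit $\hat v G$ is a model, and it has at most $|V|$ points.
\end{proof}

\subsection{Translation-like actions}

\begin{defn}[\cite{Whyte}]
An action $\circ$ of $H$ on the set $G$ is \emph{translation-like} if:
\begin{itemize}
\item it is free;
\item for each $h \in H$, the set $\{ g^{-1}(g \circ h) \mid g \in G\}$
  is finite.
\end{itemize}
\end{defn}
The second condition passes to products and inverses, so it is
equivalent to ask it only for the generators of $H$, as is done in
\cite{Jeandel}.

\section{The construction}
\label{sec:construction}

The case where $H$ is a subgroup of $G$ shows the plan. A rule over $H$
can then be read as a rule over $G$, and two remarks suffice:
\begin{enumerate}
\item a model over $G$ is a model over $H$, by restricting the action;
\item $G$ is a disjoint union of copies of $H$, so a valid labelling of
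  $H$ can be repeated to label $G$.
\end{enumerate}
We arrange for the same two remarks to prove the general case.

\subsection{Preliminaries}

Let $H$ be finitely presented. We use the standard fact that $H$ is
presented by a finite part of its multiplication table.

\begin{fact}
\label{fact:table}
$H$ has a finite generating set $S = S^{-1}$, containing $1$, with the
following property. Any maps $v \mapsto v \star s$ ($s \in S$) of a set
$V$ to itself that satisfy
\[
v \star 1 = v, \qquad
(v \star s) \star t = v \star (st) \quad \text{whenever } s, t, st \in S,
\]
extend to an action of $H$ on $V$.
\end{fact}
\begin{proof}
Take a finite presentation whose relators have length at most $\ell$,
with $\ell \geq 1$, and let $S$ be the ball of radius $\ell$. Using the
relations $s \cdot t = u$ that hold among elements of $S$, any word of
length at most $\ell$ in the old generators can be multiplied out from
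left to right. These relations therefore express the elements of $S$ in
the old generators and imply the old relators, so they present $H$. The
given maps are bijections (take $t = s^{-1}$) and satisfy these
relations.
\end{proof}

\subsection{The rule}

Suppose that $H$ acts translation-like on $G$. Fix $S$ as above, and a
finite set $D \subseteq G$ such that $g \circ s \in gD$ for all
$g \in G$ and $s \in S$. Let $F$ be the set of maps from $S$ to $D$.

In a $G$-set labelled by $\Sigma \times F$, we write $(c(v), f_v)$ for
the label of $v$, and put
\[
v \star s = v\, f_v(s) \qquad (s \in S).
\]

Let $X_H = X_\rho \subseteq \Sigma^H$ be an SFT, where the words of
$\rho$ are written over $S$. We define $\rho^\star(v)$ as the
conjunction of:
\begin{itemize}
\item[(a)] $f_v(1) = 1$;
\item[(b)] $f_v(s)\, f_{v \star s}(t) = f_v(st)$ whenever
  $s, t, st \in S$;
\item[(c)] the rule $\rho(v)$, with each statement
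  ``$v s_1 \cdots s_k$ has label $a$'' replaced by
  $c(v \star s_1 \star \dots \star s_k) = a$, evaluated from left to
  right.
\end{itemize}

This is a rule over $G$. Indeed, $c(v) = a$ and $f_v(s) = d$ are rules.
If $Q(v)$ is a rule, then so is $Q(v \star s)$, because it can be
written
\[
\bigvee_{d \in D} \bigl( f_v(s) = d \ \wedge\ Q(vd) \bigr).
\]
This removes the stars one at a time. Finally, each equation in (b)
says that the triple $(f_v(s), f_{v\star s}(t), f_v(st))$ lies in the
finite table $\{(d,d',d'') \in D^3 \mid dd' = d''\}$.

This table, and words for the elements of $D$, are fixed independently
of $\rho$. So $\rho^\star$ is computable from $\rho$, whether or not
$G$ has decidable word problem. We set
\[
X_G = X_{\rho^\star} \subseteq (\Sigma \times F)^G .
\]

\subsection{The proof}

\begin{lemma}
\label{lem:same}
Every model $V$ of $\rho^\star$ is a model of $\rho$, for the action
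$\star$ and the labelling $c$.
\end{lemma}
\begin{proof}
By (a), $v \star 1 = v$. By (b), when $s, t, st \in S$,
\[
(v \star s) \star t = v\, f_v(s)\, f_{v \star s}(t) = v\, f_v(st)
= v \star (st).
\]
So $\star$ extends to an action of $H$ by Fact~\ref{fact:table}, and
(c) says that $\rho$ holds everywhere.
\end{proof}

\begin{lemma}
\label{lem:copy}
Every $y \in X_H$ gives rise to a point of $X_G$.
\end{lemma}
\begin{proof}
On $V = G$, put $f_g(s) = g^{-1}(g \circ s)$, so that
$g \star s = g \circ s$. Then (a) holds, and both sides of (b) equal
$g^{-1}(g \circ st)$. Choose a point $r$ in each orbit of $\circ$ and
put $c(r \circ h) = y_h$, which is well defined as the action is free.
Each orbit is now a copy of $H$ labelled by $y$, so (c) holds.
\end{proof}

By Lemma~\ref{lem:same} and Proposition~\ref{prop:models}, if $X_G$ is
nonempty then so is $X_H$, and if $X_G$ contains a finite orbit then so
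does $X_H$. By Lemma~\ref{lem:copy}, if $X_H$ is nonempty then so is
$X_G$. This is Jeandel's theorem:

\begin{theorem}[\cite{Jeandel}]
\label{thm:main}
Let $H$ be a finitely presented group with a translation-like action on
a finitely generated group $G$. From an SFT $X_H \subseteq \Sigma^H$
one can compute an SFT $X_G \subseteq (\Sigma \times F)^G$ such that:
\begin{itemize}
\item $X_G$ and $X_H$ are both empty or both nonempty;
\item $X_G$ is weakly aperiodic whenever $X_H$ is.
\end{itemize}
Hence the existence of a weakly aperiodic SFT, and the undecidability
of the domino problem, each pass from $H$ to $G$.
\end{theorem}

\section{Applications}

The applications in \cite{Jeandel} that come from this construction use
either Theorem~\ref{thm:main} or a refinement about the index of
stabilizers. The refinement has its own proof there, through an
equivalence relation on a finite quotient of $G$. Here it is another
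consequence of Lemma~\ref{lem:same}.

\begin{proposition}
\label{prop:div}
If $n$ divides the size of every finite orbit of $X_H$, then $n$
divides the size of every finite orbit of $X_G$.
\end{proposition}
\begin{proof}
A finite orbit $V$ of $X_G$ is a model of $\rho^\star$, hence of
$\rho$. The map $v \mapsto \hat v$ of Proposition~\ref{prop:models},
taken for $H$, sends each $H$-orbit in $V$ onto a finite orbit of
$X_H$. An equivariant map between orbits has fibres of equal size. So
$n$ divides the size of each $H$-orbit in $V$, and therefore divides
$|V|$.
\end{proof}

\begin{cor}[\cite{Jeandel}]
There is a weakly aperiodic SFT on each infinite finitely generated
$p$-group $G$.
\end{cor}
\begin{proof}
Seward \cite[Theorem~1.4]{Seward} proved that every infinite finitely
generated group has a translation-like action of $\mathbb{Z}$. Take for
$X_{\mathbb{Z}}$ the sequences over $\mathbb{Z}/(p+1)\mathbb{Z}$ with
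$y_{i+1} = y_i + 1$. Then $X_G$ is nonempty, and the size of a finite
orbit would be a multiple of $p+1$. It would also be a power of $p$,
since the finite quotients of $G$ are $p$-groups.
\end{proof}

\section{Further generalizations}

Condition (a) can be left out. This amounts to dropping the axiom
$g \circ 1 = g$ from the hypothesis. Freeness is then expressed by a
map $\pi$, which in Lemma~\ref{lem:copy} was $r \circ h \mapsto h$.

\begin{theorem}
\label{thm:general}
Let $H$ be finitely presented. Suppose that
$\circ : G \times H \to G$ and $\pi : G \to H$ satisfy
\[
(g \circ h) \circ h' = g \circ (hh'), \qquad \pi(g \circ h) = \pi(g)h,
\]
and that $\{g^{-1}(g \circ h) \mid g \in G\}$ is finite for each $h$.
Then the conclusions of Theorem~\ref{thm:main} hold.
\end{theorem}
\begin{proof}
Let $\rho^\star$ consist of (b) and (c) only. In a model $V$ we still
have $(v \star s) \star t = v \star (st)$ when $s,t,st \in S$. Taking
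$t = 1$ shows that every $v \star s$ lies in
$V_0 = \{ v \in V \mid v \star 1 = v\}$. So $V_0$ is nonempty and stable
under $\star$. By Fact~\ref{fact:table} and (c) it is a model of
$\rho$, and it is finite if $V$ is.

Conversely, given $y \in X_H$, put $f_g(s) = g^{-1}(g \circ s)$ and
$c(g) = y_{\pi(g)}$. Then (b) holds as before. Condition (c) holds at
$g$ because $\rho$ holds in $y$ at $\pi(g)$. We conclude by
Proposition~\ref{prop:models}.
\end{proof}

We give groups their left-invariant word metrics. A quasi-isometry
satisfies the hypotheses below, and in that case the result is due to
Cohen \cite{Cohen}.

\begin{cor}
Let $H$ be finitely presented. Let $q : H \to G$ be a Lipschitz map
with fibres of bounded size, such that all of $G$ lies within a bounded
distance of $q(H)$. Then the existence of a weakly aperiodic SFT, and
the undecidability of the domino problem, each pass from $H$ to $G$.
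\end{cor}
\begin{proof}
Let $n$ bound the size of the fibres, and let
$G' = G \times \mathbb{Z}/n\mathbb{Z}$. By numbering the points of each
fibre, we lift $q$ to an injection $\iota : H \to G'$. For suitable
constants $L$ and $C$, the map $\iota$ is $L$-Lipschitz and $G'$ lies
within distance $C$ of $\iota(H)$.

For $g \in G'$, choose $\pi(g) \in H$ with $\iota(\pi(g))$ as close as
possible to $g$, and put
\[
g \circ h = \iota(\pi(g)h).
\]
Since $\pi\iota$ is the identity of $H$, both equations of
Theorem~\ref{thm:general} hold. The distance from $g$ to $g \circ h$ is
at most $C + L|h|$. So that theorem applies to $G'$.

Finally, the identification $A^{G'} = (A^n)^G$ effectively turns an SFT
on $G'$ into an SFT on $G$: forbid the $n$ translates by
$\mathbb{Z}/n\mathbb{Z}$ of each forbidden pattern. As $G$ has finite
index in $G'$, the same points have finite orbits under both groups.
\end{proof}

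\section{Open Problems}

Finite presentation enters only through Fact~\ref{fact:table}, and it
is not needed when $H$ is a subgroup of $G$. For a general finitely
generated $H$, conditions (a) and (b) only give an action of a finitely
presented group that maps onto $H$, and a rule may have a finite model
over that group without having one over $H$. We do not know whether
Theorem~\ref{thm:main} holds for every finitely generated $H$.

\end{document}
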